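\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\title{Global Feedback Control of the Chafee--Infante Equation\\ by a Single Determining Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azouani and Titi stabilized the zero solution of the Chafee--Infante equation globally by a static linear feedback whose number of observables and controllers is proportional to the number of unstable modes. We show that one observable and one controller suffice, for any number of unstable modes and any prescribed exponential rate. The feedback is still static and linear. The observable is a single nodal value or a single local average, and we determine exactly which nodes and averages can be used. With periodic boundary conditions the optimal number is two. In the Neumann case we also show that every other solution can be stabilized globally with two observables and two controllers. The controllers contain a rapidly oscillating mode, which the cubic term converts into damping.
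\end{abstract}

\noindent{\bf Keywords.} Reaction-diffusion, static output feedback, global stabilization, determining nodes, determining volume elements, averaging, zero number.\\
{\bf Mathematics Subject Classification:} 35K57, 37L30, 93B52, 93C20, 93D15.

\section{Introduction}

The long-time behavior of many dissipative evolution equations is determined by finitely many parameters, such as Fourier modes, nodal values or local averages (see \cite{FP,KKZ} and references therein). Azouani and Titi \cite{AT} turned this property into a feedback control scheme. Their feedback is linear and static, that is, it does not depend on time and has no memory. They studied it for the Chafee--Infante equation
\begin{equation}\label{CI}
v_t-\nu v_{xx}-\alpha v+v^3=0,\qquad v_x(0)=v_x(L)=0,
\end{equation}
where $\nu,\alpha>0$. To stabilize a solution $v$ of \eqref{CI} one considers
\begin{equation}\label{CL}
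u_t-\nu u_{xx}-\alpha u+u^3=-I(u-v),\qquad I\varphi=\sum_{j=1}^r\ell_j(\varphi)\,b_j,
\end{equation}
with the same boundary conditions. The linear functionals $\ell_j$ are the observables, and the functions $b_j(x)$ are the controllers. Theorem 4.1 of \cite{AT} states that, for $v\equiv0$, every solution of \eqref{CL} tends to zero if $I=\mu I_h$, where
\[
\|\varphi-I_h\varphi\|_{L^2}\le ch\|\varphi\|_{H^1},\qquad \mu\ge2\alpha+3\nu L^{-2},\qquad \nu\ge\mu c^2h^2 .
\]
This takes $r$ of order $\sqrt{\alpha L^2/\nu}$, which is also the order of the number of unstable modes. Remark 2.1 of \cite{AT} suggests that this many parameters are needed.

The scheme was studied numerically in \cite{LT}. Global stabilization to trajectories, with localized or saturated controls, was obtained in \cite{AKR,KR}, again with a number of controllers that depends on the coefficients. For linear equations, and hence locally, it is classical that the number of controls is governed by the multiplicities of the unstable eigenvalues and not by their number \cite{Tri,BT}. Kalantarov, Kostianko and Zelik \cite[Example 5.8]{KKZ} pointed this out in the present context, by stabilizing a linear equation with a feedback of rank one. It is also known that very few functionals can be determining for a nonlinear equation \cite{Kuk,KKZ}, but this does not provide a stabilizing feedback of the form \eqref{CL}. The global results with a single control that we know of restrict the instability or the nonlinearity. The linear boundary feedback of Karafyllis and Krstic \cite{KK} allows at most one unstable mode, and the observer-based design of \cite{LP} assumes a sector condition. Recently, the optimal numbers of controls and outputs for semiglobal stabilization of the Navier--Stokes equations at rest were found in \cite{HHLZ}, for controllers that are nonlinear, time dependent and have memory.

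In this paper we show that, for all $\nu,\alpha,L$, the zero solution can be stabilized globally by \eqref{CL} with $r=1$. Let $\lambda>0$, and let $\ell$ be the value at one point or the average over one subinterval. We prove in Theorem \ref{main} that there is a function $b$ for which
\[
u_t-\nu u_{xx}-\alpha u+u^3=-\ell(u)\,b(x),\qquad u_x(0)=u_x(L)=0,
\]
is globally exponentially stable with rate $\lambda$ if and only if
\begin{equation}\label{Hintro}
\ell\Big(\cos\frac{k\pi x}{L}\Big)\ne0\quad\text{for all integers $k\ge0$ with}\quad \nu\Big(\frac{k\pi}{L}\Big)^2<\alpha+\lambda .
\end{equation}
The observable $\ell(u)=u(0)$ always qualifies. Condition \eqref{Hintro} is already necessary for the linearized equation. The corresponding result holds with periodic boundary conditions, where two nodes suffice. In Theorem \ref{other} we stabilize an arbitrary solution of \eqref{CI} with $r\le 2$.

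The controller $b$ is a combination of a low-frequency function $\beta$, which stabilizes the linearization, and one mode of very high frequency. The latter produces in $u$ a ripple whose amplitude is proportional to the observation. When the cube is averaged over the ripple, the slowly varying part $w$ of $u$ acquires a damping term $-\frac32M^2\ell(w)^2w$, where $M$ can be made as large as we wish. This term is a scalar multiple of $w$, so it does not disturb the linear design. It also forces $\ell(w)$ to be small, and a zero number argument shows that $w$ must then become small. The use of fast oscillations to modify a nonlinearity is familiar from dither and vibrational control \cite{ZS,BBM}, and from the method of Agrachev and Sarychev \cite{AS}. Here the oscillation is in space and is generated by the linear feedback itself.

Section \ref{s2} gives a criterion for stabilization, and Section \ref{s3} treats the averaged equation. The two theorems are proved in Sections \ref{s4} and \ref{s5}.

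\section{Existence, uniqueness and a criterion for stabilization}\label{s2}

By rescaling $x$, $t$ and $u$ we assume from now on that $\nu=1$, and that $L=\pi$ in the Neumann case and $L=2\pi$ in the periodic case. We work on $\T=\R/2\pi\mathbb Z$, and identify Neumann solutions with even functions. Let $X$ be $C(\T)$ in the periodic case and its subspace of even functions in the Neumann case. We write $\|\cdot\|$ for the supremum norm. In \eqref{CL} the $\ell_j$ are bounded functionals on $X$ and the $b_j\in X$ are smooth. A \emph{node} is a functional $\varphi\mapsto\varphi(x_0)$. A \emph{volume element} is a functional $\varphi\mapsto|J|^{-1}\int_J\varphi\,dx$, where $J\subset[0,L]$ is an interval of positive length. A solution is \emph{entire} if it is defined for all $t\in\R$.

We will often use the following standard regularity estimate. If $z$ and $z_t-z_{xx}$ are bounded by $N$ on $\T\times(t-2,t)$, then $z$ and $z_x$ have H\"older norms at most $CN$ on $\T\times(t-1,t)$. Hence, if $z_n$ and $(\partial_t-\partial_x^2)z_n$ are locally bounded, a subsequence of $z_n$ converges locally uniformly together with its $x$-derivatives. We pass to subsequences without changing notation.

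Let $v$ be a solution of the uncontrolled equation that is bounded in $C^1$ for $t\ge0$. Every solution has this property after a shift of time. Put $z=u-v$. We have $\|Iz\|\le C\|z\|_{H^1}$,
\begin{equation}\label{cube}
(a^3-b^3)(a-b)\ge\tfrac14(a-b)^4\qquad(a,b\in\R),
\end{equation}
and $(u^3-v^3)_xz_x=3u^2z_x^2+3z(u+v)v_xz_x\ge-C(z^2+z_x^2)$. Testing the equation for $z$ with $z$ and with $-z_{xx}$ therefore gives
\begin{equation}\label{energy}
\frac d{dt}\|z\|_{L^2}^2+\|z_x\|_{L^2}^2+\frac12\|z\|_{L^4}^4\le C\|z\|_{L^2}^2,\qquad
\frac d{dt}\|z_x\|_{L^2}^2\le C\|z\|_{H^1}^2 .
\end{equation}
The first inequality also holds for the difference of two solutions of \eqref{CL}. By the Galerkin method (see \cite{Tem}), for each $u_0\in L^2$ there is a unique solution in $C([0,T];L^2)\cap L^2(0,T;H^1)$ for all $T>0$. It depends continuously on $u_0$ and is smooth for $t>0$. The quartic term in \eqref{energy} gives $\|z(t+\frac12)\|_{L^2}\le C\min\{1,\|z(t)\|_{L^2}\}$, and the uniform Gronwall lemma then yields
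\begin{equation}\label{smooth}
\|z(t+1)\|_{H^1}\le C\min\{1,\|z(t)\|_{L^2}\},\qquad t\ge0 .
\end{equation}

We say that $I$ \emph{stabilizes the steady state $v$ at rate $\lambda>0$} if there is a constant $C$ such that, for every $u_0\in L^2$,
\begin{equation}\label{stab}
\|u(t)-v\|_{H^1}\le Ce^{-\lambda t}\min\{1,\|u_0-v\|_{L^2}\},\qquad t\ge1 .
\end{equation}
By \eqref{energy} this implies $\|u(t)-v\|_{L^2}\le Ce^{-\lambda t}\|u_0-v\|_{L^2}$ for all $t\ge0$. For a steady state $v$ we set
\[
A=\partial_x^2+\alpha-3v^2 .
\]
The operator $A-I$ is a bounded perturbation of $\partial_x^2$ on $X$. Thus it has compact resolvent and generates an analytic semigroup.

\begin{prop}\label{crit}
Let $v$ be a steady state and $\lambda>0$. Suppose that
\begin{itemize}
\item[(a)] $\|e^{t(A-I)}\|\le Ce^{-\lambda t}$ for $t\ge0$;
\item[(b)] $u\equiv v$ is the only bounded entire solution of \eqref{CL}.
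\end{itemize}
Then $I$ stabilizes $v$ at rate $\lambda$. Moreover, let $\tilde v$ be a solution of the uncontrolled equation with $\|\tilde v(t)-v\|\to0$. Then every solution of \eqref{CL} with $\tilde v$ in place of $v$ satisfies $\|u(t)-\tilde v(t)\|_{H^1}=O(e^{-\lambda't})$ as $t\to\infty$, for each $\lambda'<\lambda$.
\end{prop}

\begin{proof}
Let $z=u-v$. First, $\|z(t)\|\to0$ uniformly in $u_0$. Otherwise there are solutions $u_n$ and times $t_n\to\infty$ with $\inf_n\|u_n(t_n)-v\|>0$. By \eqref{smooth}, the translates $u_n(t_n+\cdot)$ converge to a bounded entire solution different from $v$, contrary to (b).

Now $z_t=(A-I)z-qz$ with $q=3vz+z^2$. By (a), Duhamel's formula and Gronwall's inequality,
\begin{equation}\label{gron}
\|z(t)\|\le C\|z(1)\|\exp\Big(-\lambda t+C\int_1^t\|q\|\,ds\Big),\qquad t\ge 1.
\end{equation}
For $t\ge1$ the quantity $\|q\|\le C\|z\|$ is bounded and tends to zero, uniformly in $u_0$. Hence $\|z(t)\|\le Ce^{-\lambda t/2}$. The integral in \eqref{gron} is therefore bounded independently of $t$ and $u_0$, and \eqref{stab} follows from \eqref{gron} and \eqref{smooth}.

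With the target $\tilde v$, the solution $u$ is again bounded for $t\ge1$. The limits of its translates are bounded entire solutions of \eqref{CL} with the target $v$, so $\|u(t)-v\|\to0$. We then apply \eqref{gron} and \eqref{smooth} to $z=u-\tilde v$, for which $q=u^2+u\tilde v+\tilde v^2-3v^2\to0$.
\end{proof}

To verify (b) we need a bound of Keller--Osserman type.

\begin{lem}\label{max}
Let $\eta\in C^2(\T)$, $0\le\eta\le1$, and let $F\ge0$ be a constant. Suppose that $U$ is smooth and bounded on $\T\times\R$, and that
\[
(U_t-U_{xx})\operatorname{sgn}U\le\alpha|U|-\tfrac14|U|^3+F\qquad\text{wherever }\eta>0 .
\]
Then $N=\sup\eta|U|$ satisfies $\frac14N^3\le(\alpha+2\|\eta'\|^2+\|\eta''\|)N+F$.
\end{lem}

\begin{proof}
We may assume that $N=\sup\eta U>0$. At a maximum point of $\eta U-\varepsilon\sqrt{1+t^2}$, with $\varepsilon>0$ small, we have $\eta U>0$, $\eta U_t\ge-\varepsilon$, $(\eta U)_x=0$ and $(\eta U)_{xx}\le0$. The last two relations give $\eta^3U_{xx}\le(2\eta'^2-\eta\eta'')\eta U$. Multiply the hypothesis at this point by $\eta^3$ and let $\varepsilon\to0$. The value of $\eta U$ there tends to $N$, and the result follows.
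\end{proof}

\section{An auxiliary nonlinear feedback control}\label{s3}

Fix $\lambda>0$ and write $\ell=(\ell_1,\dots,\ell_r)$. We treat two cases together.
\begin{itemize}
\item[(A)] $v\equiv0$, each $\ell_j$ is a node or a volume element, and
\begin{equation}\label{H}
\ell(\varphi)\ne0\ \text{ for every eigenfunction $\varphi\in X$ of $-\partial_x^2$ with eigenvalue }k^2<\alpha+\lambda .
\end{equation}
\item[(B)] The boundary conditions are Neumann, $v$ is a nonzero steady state, $r=1$ and $\ell(\varphi)=\varphi(0)$.
\end{itemize}
Let $E\subset X$ be spanned by the eigenfunctions of $A$ whose eigenvalues are $>-\lambda$ in case (A), and $\ge-\lambda$ in case (B). No eigenfunction in $E$ lies in $\ker\ell$; in case (B) this follows from uniqueness for ordinary differential equations. By the Hautus test and the pole placement theorem (see \cite{Son}), there are $\beta_1,\dots,\beta_r\in E$ such that the restriction to $E$ of
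\[
A_\beta\varphi=A\varphi-\ell(\varphi)\cdot\beta
\]
has its spectrum in $\{\operatorname{Re}\sigma<-\lambda\}$. Under $e^{tA_\beta}$ the component orthogonal to $E$ evolves by $e^{tA}$, and it enters the equation in $E$ as a forcing term. Hence, for some $C_0\ge1$,
\begin{equation}\label{lin}
\|e^{tA_\beta}\|\le C_0e^{-\lambda t},\qquad t\ge0 .
\end{equation}
In particular $W_t=A_\beta W$ has no nonzero bounded entire solution. In case (B) the whole spectrum of $A_\beta$ lies in $\{\operatorname{Re}\sigma<-\lambda\}$.

The auxiliary system is
\begin{equation}\label{model}
w_t=A_\beta w-3vw^2-w^3-\tfrac32M^2|\ell(w)|^2\,w ,
\end{equation}
where $|\cdot|$ is the Euclidean norm. To study it we need two lemmas. The first is Angenent's theorem \cite{Ang}.

\begin{lem}\label{zero}
Let $\zeta\not\equiv0$ solve $\zeta_t=\zeta_{xx}+q(x,t)\zeta$ on $\T$, for $t$ in an open interval, with $q$ locally bounded. The number $Z(\zeta(t))$ of zeros of $\zeta(t)$ in $\T$ is finite and nonincreasing. If $\zeta(t_0)$ has a multiple zero, then $Z(\zeta(t_1))>Z(\zeta(t_2))$ whenever $t_1<t_0<t_2$. In particular, multiple zeros occur only at isolated times.
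\end{lem}

We say that $\varphi$ is \emph{odd about} $\xi$ if $\varphi(\xi+x)=-\varphi(\xi-x)$ for all $x$.

\begin{lem}\label{shape}
In case (A), let $\varphi\in X\cap C^1$ be nonzero, odd about each of its zeros, and such that $\ell(\varphi)=0$. Then $\|\varphi_x\|_{L^2}^2\ge(\alpha+\lambda)\|\varphi\|_{L^2}^2$.
\end{lem}

\begin{proof}
Since $\ell_1(\varphi)=0$, the function $\varphi$ has a zero. Let $(\xi,\xi+\pi/k)$ be a component of $\{\varphi\ne0\}\subset\R$. We may assume that $\varphi>0$ there. By successive reflections, $\varphi$ has everywhere the same sign as $\psi(x)=\sin k(x-\xi)$. Periodicity forces $k$ to be an integer. If $\varphi$ is even, then $\psi(x)$ and $\psi(-x)$ have the same sign everywhere, so they coincide. Thus $\psi\in X$.

A node that annihilates $\varphi$ clearly annihilates $\psi$. The same is true for a volume element. Indeed, a primitive of $\varphi$ is even about $\xi$ and about $\xi+\pi/k$, and is strictly monotone in between. So it is a strictly monotone function of $\cos k(x-\xi)$, and $\int_J\varphi=0$ if and only if $\int_J\psi=0$. Hence $\ell(\psi)=0$, and $k^2\ge\alpha+\lambda$ by \eqref{H}. The Poincar\'e inequality between consecutive zeros gives $\|\varphi_x\|_{L^2}^2\ge k^2\|\varphi\|_{L^2}^2$.
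\end{proof}

\begin{prop}\label{aux}
In cases (A) and (B) there is $M_0>0$ such that, for $M\ge M_0$, equation \eqref{model} has no nonzero bounded entire solution.
\end{prop}

\begin{proof}
\emph{Step 1: bounds independent of $M$.} Let $w$ be such a solution, and put $d(t)=\frac32M^2|\ell(w(t))|^2$ and $B=\sum_j\|\beta_j\|$. Then
\[
w_t-w_{xx}=\alpha w-\big((v+w)^3-v^3\big)-\ell(w)\cdot\beta-d\,w .
\]
By \eqref{cube} and Lemma \ref{max}, with $\eta=1$ and $F=B\sup|w|$, we have $|w|\le R:=2\sqrt{\alpha+B}$. For any $s$, the function $z(t)=w(t)\exp\int_s^td$ solves
\begin{equation}\label{zeq}
z_t=A_\beta z-(3vw+w^2)z .
\end{equation}
With $C_1=C_0(3\|v\|+R)$, estimate \eqref{lin} and Gronwall's inequality give, for $s\le t$,
\begin{equation}\label{key}
\|w(t)\|\exp\Big(\int_s^td\Big)\le C_0\|w(s)\|\exp\Big(-\lambda(t-s)+C_1\int_s^t\|w\|\Big).
\end{equation}
Let $\varepsilon_0=\lambda/(4C_0C_1)$. If $\|w(s)\|\le\varepsilon_0$, then \eqref{key} and a continuity argument show that $\|w(t)\|\le C_0\varepsilon_0e^{-\lambda(t-s)/2}$ for $t\ge s$. If this happened along a sequence $s\to-\infty$, then $w$ would vanish. So $\|w(s)\|>\varepsilon_0$ for all sufficiently negative $s$.

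\emph{Step 2: the limit $M\to\infty$.} Suppose that the proposition fails along $M_n\to\infty$. After shifts of time we have solutions with $\varepsilon_0\le\|w_n(t)\|\le R$ for $t\le n$. By \eqref{key},
\[
\int_s^td_n\le C_2(1+t-s),\qquad s\le t\le n,
\]
with $C_2$ independent of $n$. In particular $\ell(w_n)\to0$ in $L^2_{loc}(\R)$. The functions $\rho_n(t)=\exp(-\int_0^td_n)$ are monotone, and locally bounded above and away from zero. By Helly's theorem they converge pointwise to a function $\rho$. The functions $z_n=w_n/\rho_n$ are locally bounded and solve \eqref{zeq}, so they converge locally uniformly to a function $z$. The limits satisfy
\begin{equation}\label{limit}
\begin{gathered}
z_t=z_{xx}+(\alpha-3v^2-3\rho vz-\rho^2z^2)z,\qquad \ell(z(t))=0,\qquad \varepsilon_0\le\rho(t)\|z(t)\|\le R,\\
\rho(0)=1,\qquad 1\le\rho(s)/\rho(t)\le e^{C_2(1+t-s)}\quad(s\le t),
\end{gathered}
\end{equation}
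for all real times. In case (B), $z\not\equiv0$ has a multiple zero at $x=0$ for every $t$. This contradicts Lemma \ref{zero}.

\emph{Step 3: case (A).} Now $v=0$. For any sequence $t_n\to\infty$, the pairs
\[
\big(\rho(t_n)\,z(t_n+\cdot),\ \rho(t_n+\cdot)/\rho(t_n)\big)
\]
also satisfy \eqref{limit}. Along a subsequence they converge to a pair $(\tilde z,\tilde\rho)$ satisfying \eqref{limit}, and the first components converge in $C^1(\T)$ at each time. Since $\tilde z(0)\ne0$ and $\rho(t_n)\le1$, it follows that $\liminf_{t\to\infty}\|z(t)\|_{L^2}>0$. On the other hand,
\[
\frac12\frac d{dt}\|z\|_{L^2}^2\le\alpha\|z\|_{L^2}^2-\|z_x\|_{L^2}^2 .
\]
Therefore $\liminf_{t\to\infty}\|z_x\|_{L^2}^2/\|z\|_{L^2}^2\le\alpha$. Choose $t_n$ realizing this lower limit, and put $\varphi=\tilde z(0)$. Then
\[
\varphi\ne0,\qquad \ell(\varphi)=0,\qquad \|\varphi_x\|_{L^2}^2\le\alpha\|\varphi\|_{L^2}^2 .
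\]

We show that $\varphi$ is odd about each of its zeros, which contradicts Lemma \ref{shape}. Here we adapt the reflection argument of Chen and Matano \cite{CM}. Let $\varphi(\xi)=0$, put $\zeta(x,t)=z(\xi+x,t)+z(\xi-x,t)$, and define $\tilde\zeta$ from $\tilde z$ in the same way. Since the nonlinearity is odd, both functions solve linear equations as in Lemma \ref{zero}. The function $\tilde\zeta(0)$ has a multiple zero at $x=0$. If it does not vanish identically, there is $\tau>0$ such that $\tilde\zeta(\pm\tau)$ have only simple zeros and $Z(\tilde\zeta(-\tau))>Z(\tilde\zeta(\tau))$. By $C^1$ convergence,
\[
Z(\zeta(t_n-\tau))>Z(\zeta(t_n+\tau))\qquad\text{for all large }n .
\]
This is impossible, because $Z(\zeta(t))$ is a nonincreasing nonnegative integer. So $\tilde\zeta(0)\equiv0$, as claimed.
\end{proof}

\section{Stabilization using a single node or volume element}\label{s4}

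We now realize \eqref{model} as a limit of linear feedback systems. In the Neumann case let $r=1$ and $\psi_1(x)=\cos Kx$. In the periodic case let $r\ge1$ be arbitrary and $\psi_j(x)=\sin jKx$. Here $K$ is a positive integer with $K^2\ge2\alpha$. In both cases $|\psi_j|\le j|\psi_1|$, and each $\psi_j$ is odd about each zero of $\psi_1$. Put $\omega_j=j^2K^2-\alpha$.

By Dirichlet's approximation theorem there is a sequence of integers $K\to\infty$ along which $Kx_i\to0$ modulo $2\pi$, for every node $x_i$ among the observables. We only use $K$ from this sequence, and $o(\cdot)$ refers to $K\to\infty$. Set $\kappa=1$ if the boundary conditions are Neumann and $\ell$ is a node, and $\kappa=0$ otherwise. Then
\begin{equation}\label{cross}
\ell_i(\psi_j)=\kappa\,\delta_{ij}+o(1).
\end{equation}
Fix $M\ge M_0$. The feedback we propose is
\begin{equation}\label{I1}
I\varphi=\frac1{1+\kappa M}\sum_{j=1}^r\ell_j(\varphi)\,\big(\beta_j-M\omega_j\psi_j\big).
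\end{equation}
The factor in front compensates for the fact that, when $\kappa=1$, the observable also sees the ripple.

In the rest of this section constants may depend on $M$, but not on $K$. For a bounded function $f$ on $\R$ put
\[
\Gamma_jf(t)=\int_0^\infty\omega_je^{-\omega_j\tau}f(t-\tau)\,d\tau .
\]
We first describe the ripple. We define it through the full nonlinear equation, since this gives bounds that are valid at all amplitudes.

\begin{lem}\label{ripple}
Let $y:\R\to\R^r$ be smooth and bounded, and let $Y=\sup_t\max_j|y_j(t)|$. The equation
\begin{equation}\label{peq}
p_t-p_{xx}-\alpha p+p^3=M\sum_j\omega_jy_j\psi_j
\end{equation}
has an entire solution with values in $X$ such that
\begin{gather}
|p|\le c_KMY|\psi_1|,\qquad |\ell_i(p)|\le(\kappa M+o(1))Y,\label{p1}\\
\Big|p-M\sum_j(\Gamma_jy_j)\psi_j\Big|\le CY^3/\omega_1 .\label{p2}
\end{gather}
Here $c_K=\sum_jj\omega_j/\omega_1$ is bounded, and equals $1$ if $r=1$. The constant $C$ and the term $o(1)$ do not depend on $y$.
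\end{lem}

\begin{proof}
Solve \eqref{peq} with $p(-n)=0$. By uniqueness the solution lies in $X$ and is odd about each zero of $\psi_1$. Between consecutive zeros, $c_KMY|\psi_1|$ is a supersolution and its negative is a subsolution. The comparison principle gives the first bound in \eqref{p1}. Letting $n\to\infty$, we obtain an entire solution with the same bound and symmetries.

At a node we have $|\psi_1(x_i)|\to\kappa$, and $c_K=1$ if $\kappa=1$. For a volume element, the symmetries show that $p$ has period $2\pi/K$ and mean zero, so $|\ell_i(p)|\le CY/K$. This proves \eqref{p1}.

The difference $q$ in \eqref{p2} satisfies $|q|\le CY|\psi_1|$ and
$|q_t-q_{xx}-\alpha q|=|p|^3\le CY^3|\psi_1|$. Between consecutive zeros of $\psi_1$, compare $\pm q$ for $t\ge t_0$ with
$C\big(Y^3/\omega_1+Ye^{-\omega_1(t-t_0)}\big)|\psi_1|$, and let $t_0\to-\infty$.
\end{proof}

\begin{lem}\label{ident}
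Along a sequence $K\to\infty$, let $y$ and $p$ be as in Lemma \ref{ripple}, and let $w$ be a bounded smooth function on $\T\times\R$, with values in $X$, such that
\begin{equation}\label{loop}
(1+\kappa M)\,y=\ell(w+p).
\end{equation}
All three may depend on $K$. Put $m=\sup|w|$. Then $Y\le2m$ for large $K$. If also $0<m\le C$ and $|w_t-w_{xx}|\le Cm$, then, uniformly in $(x,t)$,
\begin{equation}\label{id}
y=\ell(w)+o(m),\qquad p=M\sum_j\ell_j(w)\psi_j+o(m).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{loop} and \eqref{p1}, $(1+\kappa M)Y\le m+(\kappa M+o(1))Y$. This gives the first claim. Under the further assumptions $w/m$ is uniformly H\"older continuous, so $\Gamma_j\ell_j(w)=\ell_j(w)+o(m)$. Put $\epsilon=y-\ell(w)$. By \eqref{p2},
\[
p=M\sum_j\big(\ell_j(w)+\Gamma_j\epsilon_j\big)\psi_j+o(m).
\]
Inserting this in \eqref{loop} and using \eqref{cross}, we find $(1+\kappa M)\epsilon_j=\kappa M\,\Gamma_j\epsilon_j+o(m)$. Since $\sup|\Gamma_j\epsilon_j|\le\sup|\epsilon_j|$, it follows that $\sup|\epsilon_j|=o(m)$.
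\end{proof}

\begin{thm}\label{main}
Let $\alpha,\lambda>0$. Let each of $\ell_1,\dots,\ell_r$ be a node or a volume element, where $r=1$ in the Neumann case and $r\ge1$ in the periodic case. There exist controllers $b_1,\dots,b_r$ such that $I=\sum_j\ell_j(\cdot)\,b_j$ stabilizes $v\equiv0$ at rate $\lambda$ if and only if \eqref{H} holds. In that case one can take \eqref{I1}, with any $M\ge M_0$ and any sufficiently large $K$ from the sequence above, depending on $M$.
\end{thm}

\begin{proof}
\emph{Necessity.} Let $\varphi\in\ker\ell$ be an eigenfunction of $-\partial_x^2$ with eigenvalue $k^2$, and let $u^\varepsilon$ be the solution with initial value $\varepsilon\varphi$. As $\varepsilon\to0$, we have $u^\varepsilon(t)/\varepsilon\to e^{t(A-I)}\varphi=e^{(\alpha-k^2)t}\varphi$ in $X$. Thus \eqref{stab} implies $k^2\ge\alpha+\lambda$.

For sufficiency we verify the two conditions of Proposition \ref{crit}.

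\emph{Condition (b).} Suppose that, along a sequence $K\to\infty$, there are bounded entire solutions $u\not\equiv0$. Put $y=\ell(u)/(1+\kappa M)$, take $p$ from Lemma \ref{ripple}, and set $w=u-p$ and $m=\sup|w|$. Then \eqref{loop} holds, and
\begin{equation}\label{weq}
w_t-w_{xx}=\alpha w-\big((w+p)^3-p^3\big)-y\cdot\beta .
\end{equation}
By Lemmas \ref{ripple} and \ref{ident}, $Y\le2m$ and $|p|\le Cm$. In particular $m>0$. By \eqref{cube} and Lemma \ref{max} with $\eta=1$,
\[
\tfrac14m^3\le\alpha m+2m\sum_j\|\beta_j\| .
\]
So $m$ is bounded independently of $K$. The right-hand side of \eqref{weq} is then $O(m)$, and \eqref{id} holds.

Shift time so that $\|w(0)\|\ge m/2$. We may assume that $m\to\theta\ge0$ and that $w/m\to W$ locally uniformly, where $W$ is bounded and nonzero. We have $\psi_j\rightharpoonup0$ and $\psi_i\psi_j\rightharpoonup\frac12\delta_{ij}$ weakly-$*$ in $L^\infty$. Hence, by \eqref{id},
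\[
p/m\rightharpoonup0,\qquad (p/m)^2\rightharpoonup\tfrac12M^2|\ell(W)|^2 .
\]
Divide \eqref{weq} by $m$ and use $(w+p)^3-p^3=w^3+3w^2p+3wp^2$. In the limit,
\[
W_t=A_\beta W-\theta^2W^3-\tfrac32\theta^2M^2|\ell(W)|^2W .
\]
If $\theta>0$, then $\theta W$ is a nonzero bounded entire solution of \eqref{model}, contrary to Proposition \ref{aux}. If $\theta=0$, we contradict \eqref{lin}.

\emph{Condition (a).} For large $K$ the $\psi_j$ are orthogonal to $E$. The space $V=E\oplus\operatorname{span}\{\psi_j\}$ is invariant under $A$ and contains the range of $I$. The component orthogonal to $V$ evolves by $e^{tA}$ and is $O(e^{-\lambda t})$. So it suffices to show that $A-I$ has no eigenvalue $\sigma$ with $\operatorname{Re}\sigma\ge-\lambda$ on the complexification of $V$.

Suppose that it has one along a sequence $K\to\infty$, with eigenfunction $w+\sum_ja_j\psi_j$, where $w\in E$. With $y$ defined as before,
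\[
\sigma w=Aw-y\cdot\beta,\qquad a_j=\frac{M\omega_j}{\sigma+\omega_j}\,y_j,\qquad (1+\kappa M)y=\ell(w)+\kappa a+o(|a|).
\]
Since $|\sigma+\omega_j|\ge\omega_j-\lambda$, we have $|a_j|\le(M+o(1))|y_j|$, and so $\max_j|y_j|\le2\|w\|$. Thus $w\ne0$, and we normalize $\|w\|=1$. The first equation shows that $\sigma$ is bounded. In the limit we obtain $a=My$, then $y=\ell(w)$, and finally $\sigma w=A_\beta w$. This contradicts the choice of $\beta$.
\end{proof}

\subsection*{Remark 4.1}
In the Neumann case the node $x_0=0$ satisfies \eqref{H} for all $\alpha$ and $\lambda$, and so does every node with $x_0/L$ irrational. Hence the least rank of a stabilizing feedback is exactly one. In the periodic case, two nodes with $(x_1-x_2)/L$ irrational always satisfy \eqref{H}. The proof of necessity applies to arbitrary observables, and a single functional vanishes on some nonzero combination of $\cos x$ and $\sin x$. Hence the least rank is exactly two when $\alpha+\lambda>1$.

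\subsection*{Remark 4.2}
The feedback of \cite[Theorem 4.1]{AT} makes $\|u(t)\|_{L^2}$ decrease monotonically. For that stronger property the rank must indeed be at least the number of unstable modes. Otherwise $I\varphi=0$ for some nonzero combination $\varphi$ of these modes, and the norm of the solution starting from $\varepsilon\varphi$ initially increases when $\varepsilon$ is small. Transient growth is thus unavoidable with fewer controllers. We also note that $M_0$ and the threshold for $K$ come from compactness arguments, and we have no explicit bounds for them.

\section{Stabilizing other solutions with two observables and controllers}\label{s5}

Let $v\not\equiv0$ be a steady state of the Neumann problem. Since $v_x(0)=0$, we have $v(0)\ne0$. We take $\ell(\varphi)=\varphi(0)$, choose $\beta$ as in case (B), and fix $M\ge M_0$. Lemmas \ref{ripple} and \ref{ident} do not involve $v$. They apply with $r=\kappa=1$ and $\omega=\omega_1=K^2-\alpha$, for all large integers $K$.

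A ripple of amplitude $a$ damps $u$ towards zero, and not towards $v$. It therefore produces an unwanted force $-\frac32a^2v$, which is quadratic in the observation. We cancel this force by a second linear feedback, whose observable reads $a^2$ from the harmonics that the cubic term generates.

Fix an even real function $g\in C_c^\infty(\R)$, supported in $\{\frac32\le|k|\le4\}$, with
\begin{equation}\label{g}
g(2)=-\frac4{v(0)},\qquad g(3)=\frac{54}{Mv(0)} .
\end{equation}
For small $\delta>0$ let $\chi\in X$ be smooth, with $0\le\chi\le1$, $\chi=0$ for $|x|\le2\delta$, and $\chi=1$ for $3\delta\le|x|\le\pi$. With $\hat\varphi_k=\frac1{2\pi}\int_\T\varphi e^{-ikx}dx$, we define
\begin{equation}\label{I2}
\Lambda(\varphi)=K^2\sum_{k\in\mathbb Z}g(k/K)\,\hat\varphi_k,\qquad
I\varphi=\frac{\varphi(0)}{1+M}\big(\beta-M\omega\cos Kx\big)-\Lambda(\varphi)\,\chi v .
\end{equation}
The averaged system will now be
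\begin{equation}\label{model2}
w_t=A_\beta w-3vw^2-w^3-\tfrac32M^2w(0,t)^2\big(w+(1-\chi)v\big).
\end{equation}

\begin{lem}\label{aux2}
If $\delta$ is small enough, \eqref{model2} has no nonzero bounded entire solution.
\end{lem}

\begin{proof}
Suppose that there are such solutions along a sequence $\delta\to0$, and let $m=\sup|w|$. Lemma \ref{max} gives $\frac14m^3\le(\alpha+\|\beta\|)m+\frac32M^2\|v\|m^2$, so $m$ is bounded. After shifts of time, $m\to\theta\ge0$ and $w/m\to W\not\equiv0$ locally uniformly. Also $(1-\chi)v\to0$ boundedly almost everywhere. If $\theta>0$, then $\theta W$ solves \eqref{model}. If $\theta=0$, then $W_t=A_\beta W$. Both are impossible.
\end{proof}

\begin{thm}\label{other}
Consider the Neumann problem, and let $\alpha,\lambda>0$.
\begin{itemize}
\item[(i)] Every steady state is stabilized at rate $\lambda$ by an operator $I$ of rank at most two.
\item[(ii)] For every solution $v(x,t)$ of \eqref{CI} there is an operator $I$ of rank at most two such that every solution of \eqref{CL} satisfies $\|u(t)-v(t)\|_{H^1}=O(e^{-\lambda t})$ as $t\to\infty$. It depends on $v$ only through $\lim_{t\to\infty}v(t)$.
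\end{itemize}
\end{thm}

\begin{proof}
Every solution of \eqref{CI} converges uniformly to a steady state \cite{Mat}. Since $\lambda$ is arbitrary, both statements follow from Proposition \ref{crit} once we verify (a) and (b) for each steady state $v$. For $v\equiv0$ this was done in the proof of Theorem \ref{main}. Let $v\not\equiv0$, fix $\delta$ as in Lemma \ref{aux2}, and take $I$ from \eqref{I2} with $K$ large. Constants may depend on $M$ and $\delta$, but not on $K$.

We will use the kernel
\[
G(\xi,\tau)=\frac1{2\pi}\int_\R g(k)\,e^{-k^2\tau+ik\xi}\,dk,\qquad \xi\in\R,\quad\tau\ge0 .
\]
Two integrations by parts and Fourier inversion give
\begin{equation}\label{G}
|G(\xi,\tau)|\le\frac{Ce^{-\tau}}{1+\xi^2},\qquad \int_\R G(\xi,\tau)e^{ik\xi}\,d\xi=g(k)e^{-k^2\tau}.
\end{equation}
In particular,
\begin{equation}\label{mom}
\int_0^\infty\!\!\int_\R G(\xi,\tau)\cos j\xi\,d\xi\,d\tau=
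\begin{cases}0,&j=0,1,\\ g(j)/j^2,&j=2,3.\end{cases}
\end{equation}

\emph{Step 1: bounds for entire solutions.} Suppose that (b) fails along a sequence $K\to\infty$, with bounded entire solutions $u\not\equiv v$. Put
\[
z=u-v,\qquad y=\frac{z(0,t)}{1+M},\qquad \gamma=\Lambda(z),\qquad \bar\gamma=\sup_t|\gamma(t)| .
\]
Then
\[
z_t-z_{xx}=f+M\omega y\cos Kx,\qquad f=\alpha z-(u^3-v^3)-y\beta+\gamma\chi v .
\]
For $|k|>K$ we have $\hat z_k(t)=\int_0^\infty e^{-k^2s}\hat f_k(t-s)\,ds$. By \eqref{G} and the substitution $\tau=K^2s$,
\begin{equation}\label{rep}
\gamma(t)=\int_0^\infty\!\!\int_\R G(\xi,\tau)\,f\Big(\frac\xi K,\,t-\frac\tau{K^2}\Big)\,d\xi\,d\tau .
\end{equation}
Splitting the integral at $|\xi|=\delta K$ gives
\begin{equation}\label{split}
\bar\gamma\le C\sup_{|x|\le\delta,\ t\in\R}|f|+\frac CK\sup|f| .
\end{equation}

Take $p$ from Lemma \ref{ripple}, and put $w=z-p$, $U=v+w$ and $m=\sup|w|$. Then \eqref{loop} holds and $|p|\le MY$, so $Y\le\sup_t|w(0,t)|$. In particular $m>0$. Moreover,
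\[
U_t-U_{xx}=\alpha U-\big((U+p)^3-p^3\big)-y\beta+\gamma\chi v .
\]
Apply Lemma \ref{max} with $\eta=1$ on $[-\delta,\delta]$ and $\eta$ supported in $[-2\delta,2\delta]$, where $\chi$ vanishes. It gives $|U|\le C(1+Y^{1/3})$ for $|x|\le\delta$. Hence $Y\le C$, and $|f|\le C$ for $|x|\le\delta$. Lemma \ref{max} with $\eta\equiv1$ gives $|U|^3\le C(1+\bar\gamma)$, and so $|f|\le C(1+\bar\gamma)$ everywhere. By \eqref{split}, $\bar\gamma\le C$ for large $K$. Consequently $m\le C$.

Now $Y\le m$ and $|z|\le Cm$. Thus $|f|\le Cm$ for $|x|\le\delta$, and $|f|\le C(m+\bar\gamma)$ everywhere. Using \eqref{split} again, we obtain $\bar\gamma\le Cm$ and $|f|\le Cm$. Since $w_t-w_{xx}=f-\alpha p+p^3=O(m)$, Lemma \ref{ident} gives
\begin{equation}\label{id2}
y=w(0,t)+o(m),\qquad p=Mw(0,t)\cos Kx+o(m).
\end{equation}

\emph{Step 2: condition (b).} Fix $t$, and put $a=Mw(0,t)$ and $c=v(0)+a/M$. Fix also $(\xi,\tau)$. By \eqref{id2} and the equicontinuity of $w/m$, at the point $(\xi/K,t-\tau/K^2)$ we have $z=a/M+a\cos\xi+o(m)$. At this point, therefore,
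\[
u^3-v^3=3v^2z+3vz^2+z^3=(c+a\cos\xi)^3-v(0)^3+o(m),
\]
and
\[
f=c_0+c_1\cos\xi-\tfrac32\,c\,a^2\cos2\xi-\tfrac14a^3\cos3\xi+o(m),
\]
where $c_0,c_1=O(m)$ do not depend on $(\xi,\tau)$. We divide \eqref{rep} by $m$ and use dominated convergence. By \eqref{mom} and \eqref{g},
\begin{equation}\label{gam}
\gamma(t)=-\tfrac38\,g(2)\,c\,a^2-\tfrac1{36}\,g(3)\,a^3+o(m)=\tfrac32M^2w(0,t)^2+o(m).
\end{equation}

The equation for $w$ is
\[
w_t=Aw-y\beta-3vw^2-w^3-3U^2p-3Up^2+\gamma\chi v .
\]
We may assume that time was shifted at the outset so that $\|w(\cdot,0)\|\ge m/2$. Then $m\to\theta\ge0$ and $w/m\to W\not\equiv0$ locally uniformly. Divide the equation by $m$ and pass to the limit, using \eqref{id2} and \eqref{gam}. The last three terms, divided by $m$, converge weakly to
\[
-\tfrac32\theta M^2W(0,t)^2\big(v+\theta W-\chi v\big).
\]
Hence $\theta W$ solves \eqref{model2} if $\theta>0$, and $W_t=A_\beta W$ if $\theta=0$. This contradicts Lemma \ref{aux2} or \eqref{lin}.

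\emph{Step 3: condition (a).} The semigroup is analytic and its generator has compact resolvent. So it suffices to exclude eigenvalues $\sigma$ of $A-I$ with $\operatorname{Re}\sigma\ge-\lambda$. Suppose that they occur along a sequence $K\to\infty$, with eigenfunctions $z$. Put
\[
y=\frac{z(0)}{1+M},\qquad \gamma=\Lambda(z),\qquad a=\frac{M\omega y}{\sigma+\omega},\qquad w=z-a\cos Kx .
\]
Then
\begin{equation}\label{eig}
\sigma w=Aw-y\beta-3av^2\cos Kx+\gamma\chi v,\qquad (1+M)y=w(0)+a .
\end{equation}
As before, $|a|\le(M+o(1))|y|$ and $|y|\le2\|w\|$, so we can normalize $\|w\|=1$. Let $f=(\alpha-3v^2)z-y\beta+\gamma\chi v$. For $|k|>K$ we have $\hat z_k=\hat f_k/(\sigma+k^2)$, and therefore
\begin{equation}\label{rep2}
\gamma=\int_0^\infty\!\!\int_\R G(\xi,\tau)\,e^{-\sigma\tau/K^2}f(\xi/K)\,d\xi\,d\tau .
\end{equation}
For large $K$ we have $|e^{-\sigma\tau/K^2}|\le e^{\tau/2}$. The splitting used for \eqref{split} gives $|\gamma|\le C+C|\gamma|/K$, so $\gamma$ is bounded. By \eqref{eig}, $\sigma w-w_{xx}$ is bounded in $X$. Since $\|(\sigma-\partial_x^2)^{-1}\|\le C/|\sigma|$ for large $|\sigma|$ with $\operatorname{Re}\sigma\ge-\lambda$, the eigenvalues $\sigma$ are bounded. Hence $w$ is bounded in $C^2$.

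It follows that $f(\xi/K)=c_0+c_1\cos\xi+o(1)$ for each $\xi$, with $c_0,c_1$ bounded and independent of $\xi$. By \eqref{rep2} and \eqref{mom}, $\gamma\to0$. Passing to the limit in \eqref{eig}, we get $a=My$, $y=w(0)$ and $\sigma w=A_\beta w$, with $\|w\|=1$ and $\operatorname{Re}\sigma\ge-\lambda$. This contradicts the choice of $\beta$.
\end{proof}

\subsection*{Remark 5.1}
We do not know whether rank one suffices for every nonzero steady state. Also, unlike the interpolant feedback of \cite{AT}, the operator in Theorem \ref{other} depends on the limit of the target. For data assimilation one would want a single operator, of rank independent of $\alpha$, that works for all solutions $v$ at once. We leave this question open.

\end{document}
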